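# Extension theorems for smooth groups

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Vasiu proved that an adjoint group scheme extends across a closed subset of codimension at least 2 of a normal noetherian scheme as soon as its Lie algebra extends to a vector bundle. We prove that in residue characteristic 0 the same criterion holds for all smooth groups with connected fibres. For quasi-affine groups over normal bases the extension is a quasi-affine scheme. Over excellent bases, which need not be normal or reduced, the criterion holds for all smooth group algebraic spaces. In arbitrary characteristic we give a necessary and sufficient condition for a quasi-affine extension to exist, and we verify it for two classes of non-reductive groups. We also show that the Lie algebra criterion fails over every normal local ring of dimension at least 2 and positive residue characteristic.

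## 1. Introduction

Let $Y$ be a noetherian scheme. A *smooth $Y$-group* is a group algebraic space over $Y$ that is smooth, separated, of finite type, and has connected fibres. An open subscheme $U$ of $Y$ is called *large* if $\mathcal O_{Y,y}$ has depth at least 2 for all $y\in Y\setminus U$. If $Y$ is normal, this means that $Y\setminus U$ has codimension at least 2.

Let $U$ be large and let $G_U$ be a smooth $U$-group. If $G_U$ extends to a smooth $Y$-group, then the following condition holds:

**(L)** the $\mathcal O_U$-module $\operatorname{Lie}(G_U)$ extends to a locally free $\mathcal O_Y$-module $\mathfrak l$.

The module $\mathfrak l$ is then unique, and the bracket extends to it. By [V, Thm. 1.4 (a)], condition (L) is also sufficient if $Y$ is normal and $G_U$ is an adjoint group scheme. Part (b) of that theorem treats reductive group schemes, assuming that finite étale covers of $U$ extend to $Y$. Our goal is to remove the restrictions on $G_U$.

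**1.1. Two definitions.** A *quasi-logarithm* of a smooth $S$-group $G$ is an $S$-morphism from $G$ to the vector group $\operatorname{Lie}(G)$ that maps the identity section to zero and whose differential along that section is the identity. The name comes from [KV], but we require no equivariance.

Let $\Lambda$ be a discrete valuation ring with fraction field $K$. A smooth affine $\Lambda$-group $G$ is *of parahoric type* if there exist an extension $\Lambda\subseteq\Lambda'$ of discrete valuation rings, a semisimple group scheme $G'$ over $\Lambda'$, and a homomorphism $G_{\Lambda'}\to G'$ that is an isomorphism on generic fibres, such that
$$\operatorname{Lie}(G)=\operatorname{Lie}(G_K)\cap\operatorname{Lie}(G').$$
This holds if $G$ is the identity component of the Galois invariants in a Weil restriction of $G'$. Under tameness assumptions, parahoric group schemes have this form (see [BS] and [PR]).

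**1.2. Theorem.** *Let $U$ be a large open subscheme of $Y$ such that all points of $Y\setminus U$ have characteristic $0$. Let $G_U$ be a smooth $U$-group that satisfies* (L).

**(a)** *If the local rings of $Y$ at the points of $Y\setminus U$ are excellent, then $G_U$ extends uniquely to a smooth $Y$-group.*

**(b)** *If $Y$ is normal and $G_U$ is quasi-affine over $U$, then $G_U$ extends uniquely to a smooth $Y$-group $G$, and $G$ is a scheme quasi-affine over $Y$. If $G_U$ is reductive, then so is $G$.*

Part (b) needs no excellence. It applies to all smooth group schemes with connected fibres and affine generic fibres, as these are quasi-affine [R, VII 2.2]. Homomorphisms always extend (Proposition 2.4). Thus, under the hypotheses of (a), restriction is an equivalence between smooth $Y$-groups and smooth $U$-groups that satisfy (L).

The next theorem holds in all characteristics. For $y\in Y$ let $U_y:=U\times_Y\operatorname{Spec}\mathcal O_{Y,y}$.

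**1.3. Theorem.** *Let $U$ be a large open subscheme of $Y$. Let $G_U$ be a smooth $U$-group that is quasi-affine over $U$ and satisfies* (L).

**(a)** *The group $G_U$ extends to a smooth $Y$-group quasi-affine over $Y$ if and only if $G_{U_y}$ has a quasi-logarithm for every $y\in Y\setminus U$.*

**(b)** *Each of the following conditions implies that $G_{U_y}$ has a quasi-logarithm:*

**(i)** *the Lie algebra $\mathfrak l\otimes k(y)$ has trivial center;*

**(ii)** *the ring $\mathcal O_{Y,y}$ is normal, $G_{U_y}$ is of parahoric type at all points of codimension $1$, and the split group over $k(y)$ with the same root datum as its generic fibre has a perfect Killing form;*

**(iii)** *the ring $\mathcal O_{Y,y}$ is normal and $k(y)$ has characteristic $0$.*

For each root datum, the last requirement in (ii) excludes only the finitely many primes listed in [V, Prop. 3.6].

**1.4. Corollary.** *Let $Y$ be a normal, noetherian, integral $\mathbb Q$-scheme with function field $K$, and let $G_K$ be a connected linear algebraic group over $K$. For each point $\zeta$ of codimension $1$, let $G_\zeta$ be a smooth affine $\mathcal O_{Y,\zeta}$-group with generic fibre $G_K$. Assume that almost all $G_\zeta$ come from one model of $G_K$ over a dense open subscheme. Then the $G_\zeta$ come from a smooth quasi-affine $Y$-group if and only if the reflexive sheaf $\bigcap_\zeta\operatorname{Lie}(G_\zeta)$ is locally free. This always holds if $Y$ is regular of dimension $2$.*

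The restriction on the characteristic in Theorem 1.2 is optimal.

**1.5. Theorem.** *Let $R$ be a normal, noetherian, local ring of dimension $d\ge2$ and residue characteristic $p>0$, and let $U$ be its punctured spectrum. Let $G_0$ be a smooth affine $R$-group of relative dimension $n\ge d$ (for instance, an adjoint one). Then there exists a smooth affine $U$-group that agrees with $G_0$ outside a principal divisor, has free Lie algebra, and does not extend to a smooth $R$-group.*

The closest earlier results are [V, Thm. 1.4] and its predecessor [CTS, Thm. 6.13]. Both rest on the affineness of quotients of general linear groups by reductive subgroups, which is not available here. We do not reprove [V, Thm. 1.4 (a)] at the primes excluded in (ii). By Theorem 1.3 (a), its hypotheses can be added as a fourth item to the list in Theorem 1.3 (b).

The problem of gluing non-reductive models over bases of higher dimension goes back to Bruhat and Tits [BT, 3.9.4]. Pappas and Zhu [PZ, Sect. 4] treat the affine line over a discrete valuation ring. Balaji and Pandey [BP1], [BP2] treat Bruhat–Tits models along a normal crossing divisor that are compatible with one split maximal torus. These works also study affineness, which we do not. In Corollary 1.4 the generic fibre, the divisor, and the local models are arbitrary. For non-affine groups, see [FC, Ch. V, Sect. 6] on purity for abelian and semi-abelian schemes and [K] on Lagrangian fibrations.

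Our proofs first extend the formal group. Theorems of Faltings and Popescu then yield a smooth scheme over the whole base that is étale over the group above $U$. The main task is to extend the resulting equivalence relation to an étale one. In characteristic 0 we do this by showing that the closed fibres obtained along different arcs are related by isogenies of bounded degree.

Section 2 contains preliminaries. Sections 3 and 4 solve the problem over complete local rings. Section 5 constructs quasi-logarithms. Section 6 proves Theorems 1.2 and 1.3 and Corollary 1.4, and Section 7 proves Theorem 1.5.

## 2. Preliminaries

After fixing notations, we prove four general facts on morphisms and smooth groups.

**2.1. Notations and conventions.** We write $\mathcal O(T)$ for the ring of global functions on $T$ and $e$ for identity sections. If $U\subseteq Y$ is large and $T$ is flat over $Y$, then $T_U$ is schematically dense in $T$, and flat base change gives
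$$\mathcal O(T)=\mathcal O(T_U).\tag{1}$$
Thus morphisms from $T_U$ to affine $Y$-schemes, and maps between vector bundles restricted to $T_U$, extend uniquely to $T$.

Over a $\mathbb Q$-scheme, the exponential identifies the formal completion of a smooth group along $e$ with that of its Lie algebra along zero [DG, Exp. VII$_B$, Sect. 3]. We will also use the following three theorems.

* (Faltings [F].) Let $A$ be a complete noetherian local domain, and let $I$ be a proper ideal generated by at most $\dim A-2$ elements. Then every formal meromorphic function on the completion of the punctured spectrum of $A$ along $V(I)$ comes from a unique element of $\operatorname{Frac}A$.
* (Bhatt [Bh, Thm. 1.1].) If $Z$ is a quasi-compact, quasi-separated algebraic space and $A$ is $I$-adically complete, then $Z(A)=\varprojlim Z(A/I^m)$.
* (Popescu, see [St, Tag 07GC].) If $A\to A'$ is a regular homomorphism of noetherian rings, then $A'$ is a filtered colimit of smooth $A$-algebras.

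**2.2. Lemma.** *Let $T'\to T$ be a flat morphism of noetherian algebraic spaces over a noetherian scheme $S$. Let $T_0\subseteq T$ be open and schematically dense, and let $Z$ be separated and locally of finite type over $S$. Let $f:T_0\to Z$ be an $S$-morphism whose pull back to $T_0\times_TT'$ extends to $T'$. Then $f$ extends to an open subspace that contains the image of $T'$.*

*Proof:* We can assume that $Z$ is of finite type. Let $\overline T$ be the schematic closure of the graph of $f$ in $T\times_SZ$. Its formation commutes with flat base change, so $\overline T\times_TT'\to T'$ is an isomorphism. By faithfully flat descent over local rings, $\overline T\to T$ is an isomorphism near each point in the image of $T'$. $\square$

**2.3. Lemma.** *Let $R$ be a noetherian ring, let $U\subseteq\operatorname{Spec}R$ be open, and let $X=\operatorname{Spec}R[[t_1,\dots,t_n]]$. Let $\Omega\subseteq X_U$ be an open neighborhood of the zero section of $X_U$. Two morphisms from $\Omega$ to a separated algebraic space are equal if they agree on all infinitesimal neighborhoods of that section.*

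*Proof:* By Krull's intersection theorem, the ideal of their equalizer vanishes near the zero section. The associated points of $X_U$ are the ideals $\mathfrak pR[[t]]$ with $\mathfrak p\in U$ associated to $R$. They specialize to points of the zero section. Thus the ideal is zero. $\square$

For normal bases the next result is classical (cf. [R, IX 1.4]).

**2.4. Proposition.** *Let $U\subseteq Y$ be large and let $G$, $H$ be smooth $Y$-groups. Then every homomorphism $f:G_U\to H_U$ extends uniquely to a homomorphism $G\to H$.*

*Proof:* Let $R$ be the completed strict henselization of $Y$ at a point. The completions of $G_R$ and $H_R$ along $e$ give flat morphisms $X\to G$ and $X'\to H$, where $X$ and $X'$ are spectra of power series rings over $R$. The infinitesimal neighborhoods of $e$ are finite and flat over $R$. Thus by (1), $f$ induces a morphism $X\to X'$. By Lemma 2.3, the composite $X\to H$ extends the pull back of $f$ to $X_U$.

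By Lemma 2.2, $f$ extends to an open neighborhood $\Omega$ of $e(Y)$. The multiplication $\Omega\times_Y\Omega\to G$ is flat, and it is surjective because the fibres are connected. The pull back of $f$ through it extends as $(a,b)\mapsto f(a)f(b)$. By Lemma 2.2, $f$ extends to $G$. By density, the extension is unique and is a homomorphism. $\square$

This proves all the uniqueness statements of Section 1.

**2.5. Lemma.** *A smooth group $G$ over a noetherian affine scheme $S$ has a quasi-logarithm if and only if it is a quasi-affine scheme.*

*Proof:* Let $A:=\mathcal O(G)$. As $e^*\Omega_{G/S}$ is projective, a quasi-logarithm exists if and only if $dA$ generates $e^*\Omega_{G/S}$. This holds if $G$ is quasi-affine.

Conversely, assume that it holds. Let $g:S'\to G$ be an affine étale cover, viewed as a section of $G_{S'}$. We have $\mathcal O(G_{S'})=A\otimes_{\mathcal O(S)}\mathcal O(S')$. Translation by $g$ therefore shows that $dA$ generates $g^*\Omega_{G/S}$. Thus finitely many elements of $A$ define an unramified morphism from $G$ to an affine space over $S$. It is separated and quasi-finite, hence quasi-affine by Zariski's Main Theorem. $\square$

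## 3. Algebraization of the formal group

In Sections 3 and 4, $R$ is a complete noetherian local ring with algebraically closed residue field $k$, $U$ is its punctured spectrum, and $G$ is a smooth $U$-group of relative dimension $n$. Let $X:=\operatorname{Spec}R[[t]]$ and $X^{(2)}:=\operatorname{Spec}R[[s,t]]$, where $s$ and $t$ are $n$-tuples of variables.

**3.1. Parametrizations and charts.** A *parametrization* of $G$ is a $U$-morphism $\varphi:X_U\to G$ with two properties. First, it identifies the formal completions along zero and along $e$. Second, for some formal group law $F$ over $R$ we have
$$\varphi(F(s,t))=\varphi(s)\varphi(t)\quad\text{on }X^{(2)}_U.\tag{2}$$
We say that $g\in G(U)$ *normalizes* $\varphi$ if $g\varphi g^{-1}=\varphi\circ c_g$ for an $R$-automorphism $c_g$ of $X$.

A *chart* of $(G,\varphi)$ consists of a smooth affine $R$-scheme $V$ with irreducible closed fibre and an étale $U$-morphism $a:V_U\to G$, together with the following data. For each $x\in V(k)$ we are given an $R$-isomorphism $\iota_x:X\to\operatorname{Spec}\widehat{\mathcal O}_{V,x}$ and an element $g_x\in G(U)$ that normalizes $\varphi$, such that
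$$a\circ\iota_x=g_x\varphi\quad\text{on }X_U.$$
We require that $g_{x_0}=e$ for some $x_0\in V(k)$.

**3.2. Proposition.** *Assume that $\operatorname{depth}R\ge2$. Every isomorphism of pointed formal schemes from the completion of $\mathbb A^n_U$ along zero to the completion of $G$ along $e$ is induced by a parametrization $\varphi$. All elements of $G(U)$ normalize $\varphi$.*

*Proof:* In the given coordinates, the group law $F$ and the conjugations by elements of $G(U)$ are power series with coefficients in $\mathcal O(U)=R$. By Lemma 2.3, it suffices to find a morphism $X_U\to G$ that induces the given isomorphism. Call an ideal $\mathfrak a$ of $R$ *good* if such a morphism exists after base change to $R/\mathfrak a$. It is then unique. We show in three steps that the zero ideal is good.

**Step 1: minimal primes are good.** The quotient of $R$ by a minimal prime has dimension at least 2. In this step we replace $R$ by this quotient.

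For each non-empty affine open $\operatorname{Spec}B\subseteq U$, Bhatt's theorem gives a morphism $\varphi_B:\operatorname{Spec}B[[t]]\to G$. These morphisms are compatible. They are dominant, because over $K:=\operatorname{Frac}R$ they induce the completion $\operatorname{Spec}K[[t]]\to G_K$ at $e$.

Let $\operatorname{Spec}C$ be a non-empty affine open subscheme of $G$. Each element of $C$ defines a compatible family of elements of the fields $\operatorname{Frac}B[[t]]$, hence a formal meromorphic function. As $n\le\dim R[[t]]-2$, Faltings' theorem gives an $R$-homomorphism $C\to\operatorname{Frac}R[[t]]$. This defines a rational map $\varphi$ from $X_U$ to $G$. Its pull back through the flat morphism $\operatorname{Spec}B[[t]]\to X_U$ extends to $\varphi_B$. By Lemma 2.2, $\varphi$ is defined on an open neighborhood $\Omega$ of the zero section.

We conclude by a variant of Weil's translation argument (cf. [BLR, Sect. 4.4]). Let $\mu:X^{(2)}\to X$ be given by $F$, and let $T':=\mathrm{pr}_1^{-1}\Omega\cap\mathrm{pr}_2^{-1}\Omega$. For $i=1,2$, the pair $(\mu,\mathrm{pr}_i)$ defines an automorphism of $X^{(2)}$. In particular $\mu$ is flat. By Lemma 2.3, identity (2) holds on $T'\cap\mu^{-1}\Omega$, and its right side is defined on $T'$. By Lemma 2.2, $\varphi$ is defined at all points of $\mu(T')$.

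Let $\mathfrak q\in X_U$ lie over $\mathfrak p\in U$. The automorphisms $(\mu,\mathrm{pr}_i)$ show that the extension of $\mathfrak q$ to $R[[s,t]]$ through $\mu$ is a prime ideal. Its image under $\mu$ is $\mathfrak q$, and its image under either projection is $\mathfrak pR[[t]]\in\Omega$. Thus $\mu(T')=X_U$.

**Step 2: the nilradical $\mathfrak n$ is good.** If $\mathfrak a$ and $\mathfrak b$ are good, the two morphisms agree modulo $\mathfrak a+\mathfrak b$ by Lemma 2.3. They glue on the schematic union, so $\mathfrak a\cap\mathfrak b$ is good.

**Step 3: the zero ideal is good.** Let $\mathfrak a_i:=\mathfrak n\cap\operatorname{Ann}(\mathfrak n^i)$. We have $\mathfrak a_0=0$, $\mathfrak n\mathfrak a_{i+1}\subseteq\mathfrak a_i$, and $\mathfrak a_i=\mathfrak n$ for large $i$. Assume that $\mathfrak a_{i+1}$ is good. The square zero ideal $J:=\mathfrak a_{i+1}/\mathfrak a_i$ embeds in $\operatorname{Hom}(\mathfrak n^i,R)$, hence in a finite free $R$-module. Thus $H^0(U,J)$ is a finite $R$-module.

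The group $G$ is smooth and its relative tangent bundle is trivial. Hence the lifts of our morphism to $R/\mathfrak a_i$ form a torsor under $J^{\oplus n}\otimes_R\mathcal O_{X_U}$. By flat base change, the cohomology groups of this sheaf are $M_q\otimes_RR[[t]]$, where $M_q:=H^q(U,J^{\oplus n})$.

The map $M\otimes_RR[[t]]\to M[[t]]$ is bijective for finite $R$-modules $M$, and therefore injective for all $M$. Our torsor is trivial on every infinitesimal neighborhood of zero. Its class thus maps to zero in $M_1[[t]]$, so a lift exists. This lift differs from the given formal morphism by an element of $M_0[[t]]=M_0\otimes_RR[[t]]$. Correcting it by this element shows that $\mathfrak a_i$ is good. $\square$

**3.3. Proposition.** *Under the hypotheses of Proposition 3.2, the pair $(G,\varphi)$ has a chart.*

*Proof:* As $R$ is excellent, $R\to R[[t]]$ is regular. As $G$ is of finite presentation, Popescu's theorem shows that $\varphi$ factors through morphisms $X\to V'$ and $V'_U\to G$, with $V'$ smooth and affine over $R$. Let $v\in V'(R)$ be the image of zero. The differential $R^n\to v^*T_{V'/R}$ has a left inverse over $U$, hence over $R$ by (1). We can therefore cut out, near $v$, a smooth subscheme $V$ of relative dimension $n$ that contains $v$ and is tangent to the image of $R^n$.

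Let $a:V_U\to G$ be the induced morphism. By (1), the map $\mathcal O_{V_U}^n=a^*\Omega_{G/U}\to\Omega_{V_U/U}$ extends to $V$. It is an isomorphism along $v$. After shrinking $V$ around $x_0:=v_k$, the scheme $V$ is affine, $V_k$ is irreducible, and $a$ is étale.

Lift $x\in V(k)$ to a section $w$, taking $w=v$ for $x=x_0$. Let $g_x:=a\circ w_U$. Over $U$, the morphisms $g_x^{-1}a$ and $\varphi$ identify the infinitesimal neighborhoods of $w$ with those of zero in $X$. By (1), these identifications extend over $R$. Their limit is an isomorphism $\iota_x$, and $a\circ\iota_x=g_x\varphi$ by Lemma 2.3. $\square$

## 4. Construction of the extension

In this Section $R$ either has depth at least 2 or is a discrete valuation ring. In Subsections 4.1 to 4.3 we fix a parametrization $\varphi$ and a chart $(V,a)$.

**4.1. Arcs and the equivalence relation.** An *arc* is a local homomorphism $R\to\Lambda$ to a complete discrete valuation ring with residue field $k$ whose generic point maps into $U$. Let $K_\Lambda:=\operatorname{Frac}\Lambda$. Parametrizations and charts pull back along arcs.

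Let $B$ be a complete noetherian local $R$-algebra with residue field $k$. The images of the local homomorphisms $B\to\Lambda$, with $\Lambda$ an arc, are dense in $(\operatorname{Spec}B)_U$. Indeed, the primes $\mathfrak q$ with $\dim B/\mathfrak q=1$ are dense in the punctured spectrum, and we can normalize $B/\mathfrak q$.

Let $\Gamma\subseteq G(U)$ be the subgroup generated by the $g_x$. Let $\widetilde V:=\coprod_{\gamma\in\Gamma}V$, and let $\tilde a:\widetilde V_U\to G$ be equal to $\gamma a$ on the copy indexed by $\gamma$. On the completion of $\widetilde V$ at any $k$-point, $\tilde a$ has the form $\gamma\varphi$ with $\gamma\in\Gamma$. Every $\gamma$ occurs in this way.

Let $W$ be the schematic closure of $\widetilde V_U\times_G\widetilde V_U$ in $\widetilde V\times_R\widetilde V$. We consider two conditions:

**(I)** for every arc $\Lambda$, the map $\varphi:\mathfrak m_\Lambda^{\oplus n}\to G(K_\Lambda)$ is injective;

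**(Q)** every $k$-point of $W$ is isolated in its fibre under $\mathrm{pr}_1:W\to\widetilde V$.

**4.2. Proposition.** *If* (I) *and* (Q) *hold, then $G$ extends to a smooth $R$-group $\mathcal G$, and $a$ extends to an étale morphism $V\to\mathcal G$.*

*Proof:* We first show that $\mathrm{pr}_1$ is étale. This is clear over $U$. Let $(x,x')\in W(k)$, and let $B\to C$ be the homomorphism between the completed local rings at $x$ and $(x,x')$. By (Q), $C$ is finite over $B$ and $\operatorname{Spec}C$ is open in $W\times_{\widetilde V}\operatorname{Spec}B$. Thus $(\operatorname{Spec}C)_U$ is finite étale over the connected scheme $(\operatorname{Spec}B)_U$. It is schematically dense in $\operatorname{Spec}C$, so its degree $r$ is positive.

Choose an arc $B\to\Lambda$ such that this cover splits over $K_\Lambda$. We get $r$ distinct points of $\widetilde V(\Lambda)$ that reduce to $x'$ and have the same image in $G(K_\Lambda)$. By (I), we have $r=1$. Hence $C$ is a finite $B$-subalgebra of $\mathcal O((\operatorname{Spec}B)_U)$. This forces $C=B$: use (1) if $\operatorname{depth}R\ge2$, and the normality of $B$ otherwise. Thus $\mathrm{pr}_1$ is étale.

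In particular $W\times_{\widetilde V}W$ is flat over $R$. By schematic density, $W$ is an equivalence relation. As it is étale and closed, $\widetilde V/W$ is a smooth, separated algebraic space over $R$. Its restriction to $U$ is the open subspace $\tilde a(\widetilde V_U)$ of $G$. Let $\mathcal G$ be obtained by gluing $\widetilde V/W$ and $G$ along this subspace. It is separated, because the graph of $(\widetilde V/W)_U\to G$ is closed. We have $\mathcal G_U=G$, and each $\gamma\varphi$ extends to a flat morphism $X\to\mathcal G$.

Every $k$-point of $\mathcal G\times_R\mathcal G$ lies in the image of a flat morphism $(\gamma_1\varphi,\gamma_2\varphi):X^{(2)}\to\mathcal G\times_R\mathcal G$. Over $U$ we have
$$\gamma_1\varphi(s)\,\gamma_2\varphi(t)=\gamma_1\gamma_2\,\varphi\big(F(c_{\gamma_2^{-1}}(s),t)\big),$$
and the right side extends to $X^{(2)}$. By Lemma 2.2, multiplication extends to $\mathcal G$. The same holds for inversion, since $(\gamma\varphi(t))^{-1}=\gamma^{-1}\varphi(c_\gamma([-1]_F(t)))$. The identity extends as $\iota_{x_0}(0)$, and the group axioms hold by density.

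The image of $V_k$ lies in the identity component of $\mathcal G_k$. The element $g_x$ extends to the section $\iota_x(0)$, so $\Gamma$ also reduces into that component. Hence $\mathcal G_k$ is connected. It is therefore the image of $V_k\times V_k$ under multiplication, and so $\mathcal G$ is of finite type. $\square$

**4.3. Lemma.** **(a)** *If $\operatorname{char}k=0$, then* (I) *holds.*

**(b)** *If $R$ is a discrete valuation ring, then* (I) *implies* (Q).

*Proof:* We prove (a). The group $(\mathfrak m_\Lambda^{\oplus n},F)$ is torsion free, because the $r$-th power series of $F$ has invertible linear term for all $r\ge1$. It thus suffices to show that the kernel of $\varphi$ is finite.

Let $Z$ be the inverse image of $e$ in the noetherian scheme $\operatorname{Spec}(\Lambda[[t]]\otimes_\Lambda K_\Lambda)$. The origin is isolated in $Z$, since $\varphi$ induces an isomorphism on completions there. If $\tau$ lies in the kernel, the automorphism $t\mapsto F(\tau,t)$ preserves $Z$ by (2). Thus $\tau$ is isolated in $Z$ as well. A noetherian scheme has finitely many isolated points, so (a) holds.

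We prove (b). Let $(x,x')\in W(k)$. The formation of $W$ commutes with finite extensions of $R$, so we can assume that an $R$-point $(z,z')$ of $W$ passes through $(x,x')$. Compose the formal coordinates at $x$ and $x'$ with translations for $F$, so that $z$ and $z'$ become the origins. Then $\tilde a=h\varphi$ on both completions, where $h:=\tilde a(z)=\tilde a(z')$.

By (I), all arcs of $\operatorname{Spec}\widehat{\mathcal O}_{W,(x,x')}\subseteq X^{(2)}$ lie on the diagonal. They are dense, so this scheme is contained in the diagonal as a set. This gives (Q). $\square$

**4.4. Theorem.** *If $\operatorname{depth}R\ge2$, $\operatorname{char}k=0$, and $\operatorname{Lie}(G)$ is free, then $G$ extends to a smooth $R$-group.*

*Proof:* The exponential and Propositions 3.2 and 3.3 give a parametrization and a chart. By Lemma 4.3 (a) and Proposition 4.2, we only have to prove (Q).

Let $\Lambda$ be an arc. By Lemma 4.3 and Proposition 4.2 applied over $\Lambda$, the group $G_{K_\Lambda}$ extends to a smooth $\Lambda$-group that receives an étale morphism from $V_\Lambda$. Let $H_\Lambda$ be its closed fibre, a connected algebraic group of dimension $n$ over $k$. We obtain an étale morphism and a reduction homomorphism
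$$a_\Lambda:V_k\to H_\Lambda,\qquad r_\Lambda:\Gamma\to H_\Lambda(k),\qquad\text{with }r_\Lambda(g_x)=a_\Lambda(x).$$
The morphism $a_\Lambda\circ\iota_{x_0}:X_k\to H_\Lambda$ satisfies (2).

Let $\delta$ bound the cardinalities of the geometric fibres of $a$. Then $\delta$ also bounds the fibres of $a_\Lambda$. Indeed, the points over $h\in H_\Lambda(k)$ lift to distinct sections of $V_\Lambda$ over a fixed lift of $h$.

We now fix $\Lambda$. Let $\Sigma$ be the set of central elements of $H_\Lambda(k)$ killed by $\delta!$. As $\operatorname{char}k=0$, it is finite.

Let $\Lambda'$ be any other arc, and let $Z\subseteq H_\Lambda\times H_{\Lambda'}$ be the closure of the image of $(a_\Lambda,a_{\Lambda'})$. It is irreducible of dimension $n$ and contains the identity. The morphism $X^{(2)}_k\to V_k\times V_k$ is dominant, so (2) implies that $Z\cdot Z\subseteq Z$. Thus $Z$ is a subgroup, and it contains $(r_\Lambda,r_{\Lambda'})(\Gamma)$. Both projections of $Z$ are isogenies.

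The morphism $a_{\Lambda'}$ factors through the dominant morphism $V_k\to Z$. Hence the kernel of $Z\to H_{\Lambda'}$ has order at most $\delta$. It is central because $Z$ is connected. Therefore
$$\operatorname{Ker}(Z\to H_{\Lambda'})\subseteq\Sigma\times\{e\}.\tag{3}$$

Define $\tilde a_\Lambda:\widetilde V_k\to H_\Lambda$ to be $r_\Lambda(\gamma)a_\Lambda$ on the copy indexed by $\gamma$, and similarly for $\Lambda'$. Then $(\tilde a_\Lambda,\tilde a_{\Lambda'})$ takes values in $Z$.

Let $(x,x')\in W(k)$. Choose the arc $\Lambda'$ so that a $\Lambda'$-point of $W$ passes through $(x,x')$. As the model over $\Lambda'$ is separated, we get $\tilde a_{\Lambda'}(x)=\tilde a_{\Lambda'}(x')$. By (3),
$$\tilde a_\Lambda(x')\in\tilde a_\Lambda(x)\,\Sigma.$$
This relation does not involve $\Lambda'$. As $\tilde a_\Lambda$ is étale, for a given $x$ it leaves finitely many possibilities for $x'$ in each copy of $V$. Thus (Q) holds. $\square$

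**4.5. Theorem.** *If $\operatorname{depth}R\ge2$, $\operatorname{Lie}(G)$ is free, and $G$ has a quasi-logarithm $\ell:G\to\mathbb A^n_U$, then $G$ extends to a smooth quasi-affine $R$-group.*

*Proof:* Apply Proposition 3.2 to the formal inverse of $\ell$. By Lemma 2.3 we have $\ell\circ\varphi=t$, so (I) holds.

Choose a chart. By (1), $\ell\circ a$ extends to a morphism $\lambda:V\to\mathbb A^n_R$. It is étale at $x_0$, and we shrink $V$ so that it is étale everywhere. For $\gamma,\gamma'\in\Gamma$, the morphism $\ell\circ(\gamma'^{-1}\gamma a)$ extends to some $\nu:V\to\mathbb A^n_R$. The part of $W$ indexed by $(\gamma,\gamma')$ lies in the closed subscheme $\{(v,v'):\nu(v)=\lambda(v')\}$, which is étale over the first factor. Thus (Q) holds.

Proposition 4.2 gives an extension $\mathcal G$. By (1), $\ell$ extends to a quasi-logarithm of $\mathcal G$. By Lemma 2.5, $\mathcal G$ is quasi-affine. $\square$

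## 5. Existence of quasi-logarithms

In this Section we prove Theorem 1.3 (b). Let $R:=\mathcal O_{Y,y}$ and $L:=\mathfrak l_y$, and write $G$ for $G_{U_y}$. If $R$ is normal, let $K$ be its fraction field and let $\Lambda$ run through its localizations at primes of height 1. Put
$$A:=\mathcal O(G),\qquad A_\Lambda:=\mathcal O(G_\Lambda),\qquad A_K:=\mathcal O(G_K).$$
In that case $G$ is normal, so $A=\bigcap_\Lambda A_\Lambda$. Each $G_\Lambda$ is affine by [An, Prop. 2.3.1].

**5.1. The cases (i) and (ii).** We project a representation onto the Lie algebra, as in [BR] and [KV].

In case (i), the map $\operatorname{ad}:L\to\operatorname{End}(L)$ is injective modulo the maximal ideal. It thus has an $R$-linear left inverse $P$, and $g\mapsto P(\operatorname{Ad}(g)-1)$ is a quasi-logarithm.

In case (ii), the discriminant of the Killing form of the split group over $\mathbb Z$ is a unit of $R$. Hence the Killing form $\mathcal K$ of $\operatorname{Lie}(G_K)$ is perfect. Define a quasi-logarithm $\ell$ of $G_K$ by
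$$\mathcal K(\ell(g),\xi)=\operatorname{tr}\big((\operatorname{Ad}(g)-1)\circ\operatorname{ad}\xi\big).$$
Given $\Lambda$, let $G'$ be as in Subsection 1.1. Its Killing form is also perfect, so the same formula defines a morphism $G'\to\operatorname{Lie}(G')$. As $A_\Lambda$ is flat over $\Lambda$, we get
$$\ell\in A_\Lambda\otimes_\Lambda\big(\operatorname{Lie}(G_K)\cap\operatorname{Lie}(G')\big)=A_\Lambda\otimes_RL.$$
This holds for all $\Lambda$, so $\ell\in A\otimes_RL$ is a quasi-logarithm of $G$. $\square$

For case (iii) we will approximate the logarithm series by a polynomial. Let $B:=\mathbb Q[c_1,\dots,c_N]$ and $\widehat B:=\mathbb Q[[c_1,\dots,c_N]]$. A representation $\rho:H\to\mathbf{GL}_N$ in characteristic 0 makes $\mathcal O(H)$ a $B$-algebra, by sending the $c_i$ to the coefficients of the characteristic polynomial of $\rho(h)-1$.

**5.2. Lemma.** *Let $H$ be a connected linear algebraic group over an algebraically closed field $\kappa$ of characteristic $0$. Assume that $\operatorname{Ker}\rho$ is torsion free. Then the natural map $\widehat B\otimes_B\mathcal O(H)\to\widehat{\mathcal O}_{H,e}$ is injective.*

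*Proof:* Let $S$ be a maximal torus of $H$. After a conjugation, $\rho$ identifies $S$ with a subtorus of the diagonal torus. Such a subtorus is defined over $\mathbb Q$. Thus, if $P$ is the image of $B$ in $\mathcal O(S)$, then $P_\kappa:=P\otimes_{\mathbb Q}\kappa$ is the image of $\kappa[c]$. The morphism $S\to\operatorname{Spec}P_\kappa$ is finite, and $e$ is the only point over the origin.

Consider the functions on $H$ that are invariant under conjugation and under translation by the unipotent radical. They include the $c_i$. Restriction to $S$ is injective on them, since the conjugates of $S$ are dense in the reductive quotient. Thus $P_\kappa$ is a subring of $\mathcal O(H)$.

Let $C$ be its integral closure in $\mathcal O(H)$. A connected group that acts on $H$ and fixes $P_\kappa$ also fixes $C$. Hence $P_\kappa\subseteq C\subseteq\mathcal O(S)$. It follows that $C$ is finite over $P_\kappa$ and has exactly one maximal ideal over the origin. As $C$ is normal, $\widehat C:=\kappa[[c]]\otimes_{\kappa[c]}C$ is a domain.

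The field $\operatorname{Frac}C$ is algebraically closed in $\kappa(H)$. Therefore the ring
$$\kappa[[c]]\otimes_{\kappa[c]}\mathcal O(H)=\widehat C\otimes_C\mathcal O(H)\subseteq\operatorname{Frac}\widehat C\otimes_{\operatorname{Frac}C}\kappa(H)$$
is a domain. It is noetherian, so it embeds in its completion at $e$, which is $\widehat{\mathcal O}_{H,e}$.

It remains to replace $\kappa[[c]]$ by $\widehat B$. The map $\widehat B\otimes_BP_\kappa\to\kappa[[c]]\otimes_{\kappa[c]}P_\kappa$ is the natural map $\widehat P\otimes_{\mathbb Q}\kappa\to\widehat{P_\kappa}$, where hats denote $(c)$-adic completions. It is injective, as one sees by choosing a $\mathbb Q$-basis of $\kappa$. Both sides are flat over the domain $P_\kappa$, and $\mathcal O(H)$ embeds in the flat $P_\kappa$-module $\kappa(H)$. Hence the map stays injective after tensoring with $\mathcal O(H)$. $\square$

**5.3. The case (iii).** Choose a closed embedding $\rho:G_K\to\mathbf{GL}_{N,K}$, and use $d\rho$ to view $L$ inside $M_N(K)$. Each $G_\Lambda$ is flat and affine, so it stabilizes a lattice in $K^N$. Thus the $c_i$ lie in every $A_\Lambda$, and $A$ is a $B$-algebra.

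We check that Lemma 5.2 applies to the induced representation of the geometric closed fibre $H$ of $G_\Lambda$. Let $h\in H$ have finite order $r>1$. As $H^2(\mathbb Z/r,\operatorname{Lie}H)=0$, it lifts to a point of order $r$ over the completed strict henselization of $\Lambda$. The image of this point under $\rho$ is a matrix of order $r$. In residue characteristic 0, such a matrix is not congruent to 1. Thus $\rho(h)\ne1$.

Let $\xi_1,\dots,\xi_n$ be a basis of $L$, and let $t_1,\dots,t_n$ be the corresponding exponential coordinates along $e$. We claim that Taylor expansion gives injections
$$\widehat B\otimes_BA_K\hookrightarrow K[[t]],\qquad\widehat B\otimes_B(A_K/A_\Lambda)\hookrightarrow K[[t]]/\Lambda[[t]].\tag{4}$$
As $\widehat B$ is flat over $B$, the first one follows from Lemma 5.2 for $G_{\overline K}$. For the second, filter by the powers of a uniformizer $\pi$ of $\Lambda$. The graded pieces of $A_K/A_\Lambda$ are copies of $A_\Lambda/\pi A_\Lambda\subseteq\mathcal O(H)$, and we apply Lemma 5.2 to $H$.

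Let $E:=B[z]/(z^N+c_1z^{N-1}+\dots+c_N)$. By the Cayley–Hamilton theorem, $z\mapsto\rho(g)-1$ defines a $B$-algebra homomorphism $u:E\to M_N(A_K)$. Consider the $B$-linear map
$$\bar u:E\to M:=M_N(A_K)/(A\otimes_RL).$$
Extend the $\xi_i$ to a basis of $M_N(K)$. This identifies $M$ with $(A_K/A)^n\oplus A_K^{N^2-n}$. Moreover, $A_K/A$ embeds in $\bigoplus_\Lambda A_K/A_\Lambda$.

The series $\log(1+z)$ converges in $\widehat E:=\widehat B\otimes_BE$. The Taylor expansion of its image under $1\otimes u$ is
$$\log\rho\Big(\exp\sum t_i\xi_i\Big)=\sum t_i\xi_i\in R[[t]]\otimes_RL.$$
By (4) and flatness, $\log(1+z)$ lies in $\operatorname{Ker}(1\otimes\bar u)=\widehat B\otimes_B\operatorname{Ker}\bar u$. Hence there exists $b\in\operatorname{Ker}\bar u$ that is congruent to $\log(1+z)$ modulo $(c)^2\widehat E$.

Then $u(b)$ belongs to $A\otimes_RL$. As the $c_i$ vanish at $e$, its expansion is $\sum t_i\xi_i$ modulo $(t)^2$. Thus $u(b)$ is a quasi-logarithm. $\square$

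## 6. Proofs of the Theorems 1.2 and 1.3

In this Section we descend the extensions of Section 4.

**6.1. Reduction to the local case.** Let $Y'\supseteq U$ be a maximal open subscheme of $Y$ over which $G_U$ extends to a smooth group. Suppose that $Y'\ne Y$. Let $y$ be a generic point of $Y\setminus Y'$, and let $R$ be the strict henselization of $\mathcal O_{Y,y}$, with residue field $k$. The inverse image of $Y'$ in $\operatorname{Spec}R$ is the punctured spectrum. Over it we have a smooth group $G$ with free Lie algebra.

It suffices to extend $G$ to a smooth $R$-group. Indeed, such an extension spreads out to an étale neighborhood $S$ of $y$, together with its identification with the given group over $S\times_YY'$. By Proposition 2.4 it carries a descent datum relative to $S\to Y$. Étale descent of algebraic spaces is effective, so this contradicts the maximality of $Y'$.

**6.2. Proof of Theorem 1.2 (a).** The field $k$ is algebraically closed. By Theorem 4.4, the pull back of $G$ extends to a smooth group over the completion $\widehat R$. The homomorphism $R\to\widehat R$ is regular [St, Tag 07QR]. By Popescu's theorem, the extension and its identification with the pull back of $G$ descend to a smooth $R$-algebra $R_1$ that maps to $\widehat R$.

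As $R$ is henselian, $R_1\to\widehat R\to k$ lifts to an $R$-homomorphism $R_1\to R$. Pulling back along it gives the required smooth $R$-group. $\square$

**6.3. Proof of Theorem 1.3 (a).** The condition is necessary by Lemma 2.5. Assume that it holds. By (1), quasi-logarithms extend to any extension of the group. Hence the group $G$ of Subsection 6.1 has a quasi-logarithm. By Lemma 2.5 it is quasi-affine, so it is open in $\operatorname{Spec}A$, where $A:=\mathcal O(G)$.

Choose a flat local homomorphism $R\to R'$, with $R'$ complete and noetherian, such that $R'\otimes_Rk$ is an algebraic closure of $k$ [G, $0_{\rm III}$, 10.3.1]. By Theorem 4.5, $G_{R'}$ extends to a smooth quasi-affine $R'$-group $\mathcal G'$. By (1) and flat base change, $\mathcal O(\mathcal G')=A\otimes_RR'$. Thus $\mathcal G'$ is open in $\operatorname{Spec}(A\otimes_RR')$.

Over the punctured spectrum, $\mathcal G'$ is the inverse image of $G$. Over the closed point, $\operatorname{Spec}(A\otimes_RR')\to\operatorname{Spec}A$ is bijective, because $k$ is separably closed. So $\mathcal G'$ is the inverse image of a subset $\mathcal G$ of $\operatorname{Spec}A$. By faithfully flat descent, $\mathcal G$ is open, smooth and of finite type over $R$, and has connected fibres.

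By (1), the group operations extend to morphisms with values in $\operatorname{Spec}A$. They land in $\mathcal G$, as they do so over $R'$. By Subsection 6.1, $G_U$ extends over $Y$. The extension has a quasi-logarithm near each point of $Y\setminus U$, so it is quasi-affine over $Y$. $\square$

**6.4. Proof of Theorem 1.2 (b).** Theorem 1.3 gives a quasi-affine extension $G$. Assume that $G_U$ is reductive. By [DG, Exp. XVI, Thm. 5.2], it suffices to show that the geometric fibres of $G$ are reductive. We can assume that $Y=\operatorname{Spec}R$ is strictly henselian, with residue field $k$ of characteristic 0.

Let $T_U$ be the radical torus of $G_U$. The decomposition $\operatorname{Lie}(G_U)=\operatorname{Lie}(T_U)\oplus\operatorname{Lie}(G_U^{\rm der})$ extends to a decomposition $\operatorname{Lie}(G)=\mathfrak z\oplus\mathfrak s$ into free modules. The Killing form of $\mathfrak s$ is perfect over $U$, hence over $Y$.

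The torus $T_U$ splits over a connected Galois cover $U'\to U$ whose group $\Delta$ acts faithfully on the cocharacter lattice $N$. The ring $R':=\mathcal O(U')$ is finite over $R$ and local, with residue field $k$. As $\mathfrak z$ is free, $N\otimes R'$ has a $\Delta$-invariant basis. Thus $\Delta$ acts trivially on $N\otimes k$, and so $\Delta$ is trivial.

Hence $T_U$ extends to a split torus $T$. By Proposition 2.4 we get a homomorphism $T\to G$, which identifies $\operatorname{Lie}(T)$ with $\mathfrak z$. The radical of $\operatorname{Lie}(G_k)$ is therefore the Lie algebra of a subtorus of $G_k$. Thus $G_k$ is reductive. $\square$

**6.5. Proof of Corollary 1.4.** Choose a dense open $Y_0$ and a smooth affine $Y_0$-group that induces $G_\zeta$ for all $\zeta\in Y_0$. Let $\zeta_1,\dots,\zeta_r$ be the remaining points of codimension 1. Spread out $G_{\zeta_i}$ to a neighborhood $Y_i$ of $\zeta_i$. After shrinking the $Y_i$, the generic identifications extend over $Y_i\cap Y_0$, and $Y_i\cap Y_j\subseteq Y_0$ for $i\ne j$.

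Gluing gives a smooth affine group over a large open subscheme. The direct image of its Lie algebra is $\bigcap_\zeta\operatorname{Lie}(G_\zeta)$, so Theorem 1.2 (b) applies. Finally, coherent reflexive sheaves on a regular scheme of dimension 2 are locally free. $\square$

## 7. Counterexamples in positive characteristic

We recall the properties of dilatations that we need [MRR, Subsect. 1.2]. Let $D$ be an effective Cartier divisor of $S$, let $G_1$ be a smooth affine $S$-group, and let $H$ be a smooth closed subgroup of $G_{1,D}$ with connected fibres. The dilatation of $G_1$ along $H$ is a smooth affine $S$-group. Its points over a flat $S$-scheme $T$ are the points of $G_1(T)$ whose restriction to $T_D$ lies in $H$. In particular, its Lie algebra is the inverse image of $\operatorname{Lie}(H)$. Locally on $D$, its restriction to $D$ is an extension of $H$ by a vector group.

**7.1. Proof of Theorem 1.5.** Let $k$ be the residue field of $R$. Let $x:=p$ if $p\ne0$ in $R$, and otherwise let $x$ be any non-zero element of the maximal ideal. Complete it to a system of parameters $x,x_2,\dots,x_d$, and put $x_i:=0$ for $d<i\le n$. Let $\overline R:=R/xR$ and $D:=U\cap\operatorname{Spec}\overline R$.

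Let $G_1$ be the dilatation of $G_0$ along the identity section over $\overline R$. We identify $G_{1,\overline R}$ with $\mathbb G_a^n$, with coordinates $z_1,\dots,z_n$. At each point of $D$ some $x_i$ is a unit. Thus
$$\tau\mapsto(\tau-\tau^p,\ x_2\tau,\ \dots,\ x_n\tau)$$
identifies $\mathbb G_{a,D}$ with a closed subgroup $H$ of $G_{1,D}$. Let $G$ be the dilatation of $G_{1,U}$ along $H$. Its Lie algebra is the restriction to $U$ of the free module
$$L:=\{\xi\in R^n:\xi_i\equiv x_i\xi_1\bmod x\text{ for all }i\ge2\}.$$

Suppose that $G$ extends to a smooth $R$-group $\mathcal G$. Then $\operatorname{Lie}(\mathcal G)=L$, and Proposition 2.4 gives a homomorphism $\mathcal G\to G_1$. We view the $z_i$ as homomorphisms $\mathcal G_{\overline R}\to\mathbb G_a$. Over $D$ there is a homomorphism $\tau$ with $z_1=\tau-\tau^p$ and $z_i=x_i\tau$ for $i\ge2$. Let $N$ be the kernel of $z_1$ on $\mathcal G_k$. We compute it in two ways.

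First, choose a local homomorphism from $\overline R$ to a discrete valuation ring $\Lambda$ whose generic point maps into $D$. The function $\tau$ is integral over the normal space $\mathcal G_\Lambda$, so it extends to a homomorphism $\mathcal G_\Lambda\to\mathbb G_a$. The form of $L$ shows that $dz_1\ne0$ on the closed fibre, so $\tau$ is surjective there. Thus $N$ becomes $\tau^{-1}(\mathbb F_p)$ over the residue field of $\Lambda$. It is not geometrically connected.

Second, let $\theta\in\mathbb F_p[[z]]$ be the compositional inverse of $z-z^p$. On the formal completion of $\mathcal G_{\overline R}$ along $e$ we have $z_i=x_i\theta(z_1)$ for $i\ge2$, because $D$ is schematically dense in $\operatorname{Spec}\overline R$. Parameters are analytically independent [M, Thm. 14.5], so $R[x_2/x,\dots,x_d/x]\otimes_Rk\ne0$. Hence there exists a discrete valuation ring $\Lambda'$ that dominates $R$ and in which $x$ divides all $x_i$.

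Over the artinian ring $\Lambda'/x\Lambda'$, the functions $z_2,\dots,z_n$ vanish on the formal completion of $\mathcal G$ along $e$. As $\mathcal G$ is smooth with connected fibres, they vanish identically there. So $\mathcal G_{\Lambda'}$ maps to the dilatation $G_2$ of $G_{1,\Lambda'}$ along the first coordinate axis over $\Lambda'/x\Lambda'$.

Both groups have Lie algebra $L\otimes_R\Lambda'$. Thus $\mathcal G_{\Lambda'}\to G_2$ is étale, separated, and an isomorphism on generic fibres. It is therefore an open immersion, hence an isomorphism as $G_2$ has connected fibres. The kernel of $z_1$ on the closed fibre of $G_2$ is a vector group. So $N$ is geometrically connected, a contradiction. $\square$

**7.2. Remark.** Some restriction on the characteristic is needed in condition (ii) of Theorem 1.3 (b). Let $R=k[[x,y]]$, with $k$ algebraically closed of characteristic $p$. Choose $p+1$ distinct smooth curves $D_i$ through the closed point and $p+1$ lines $l_i\subset k^p$ in general position. Over the punctured spectrum, dilate $\mathbf{SL}_p$ along the stabilizer of $l_i$ over $D_i$ for each $i$.

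The resulting group is of parahoric type: if $\pi$ defines $D_i$, take for $G'$ the special linear group of the lattice spanned by $l_i$ and $\pi^{1/2}k^p$. Its Lie algebra is free and contains the identity matrix.

If it extended to a smooth $R$-group $\mathcal G$, then the image of $\mathcal G_k\to\mathbf{SL}_{p,k}$ would stabilize all the $l_i$. It would thus lie in $\mu_p$, and it would be trivial since $\mathcal G_k$ is smooth. But the image of the differential contains the identity matrix. So no extension exists.
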